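\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hs}{\heartsuit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LSym}{LSym}

\title[A Short Proof of the Representability Theorem]{A Short Proof of the Representability Theorem in Derived Geometry Contexts}
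\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Savage's representability theorem states that a stack in a representability context is $n$-geometric exactly when it has an $n$-geometric truncation, has an obstruction theory, and is nilcomplete. We give a short proof from the axioms, making explicit three conventions that the original paper uses tacitly. One implication reduces to a single descent argument and formal properties of liftings. The other reduces to a single tower of square-zero extensions, whose cotangent complexes are all computed over one discrete algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derived moduli problem often extends a classical one which is already known to be geometric. One then expects deformation theory to decide whether the derived problem is geometric too. Savage \cite{Sav} turned this expectation into a theorem for an axiomatic class of geometries, the \textit{representability contexts}, designed to cover derived algebraic geometry and the derived analytic geometry of Ben-Bassat, Kelly, and Kremnizer \cite{BKK}. The theorem has since been applied to moduli of solutions of elliptic equations \cite{Sav2}. The purpose of this paper is to give it a simpler proof.

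\subsection*{Earlier Representability Theorems}

Artin's criterion \cite{Art}, its derived form due to Lurie \cite{DAG}, and Pridham's variants \cite{Pri} produce an atlas from formal data. We are concerned with the part of that theory in which an atlas of the truncation is given. For simplicial commutative rings the result is \cite[Theorem C.0.9]{TV}, where To\"en and Vezzosi attribute it to Lurie and sketch a proof. There are versions for spectral Deligne--Mumford stacks \cite[Section 3.1]{DAG}, for derived schemes \cite[Chapter 1]{GR}, and for derived analytic stacks \cite[Theorem 7.1]{PY}. The axiomatic version is the following.

\begin{mainthm}[{\cite[Theorem 6.6.1]{Sav}; Theorem \ref{main} below}]
In a representability context, a stack $\cF$ is $n$-geometric if and only if $t_0\cF$ is $n$-geometric, $\cF$ has an obstruction theory, and $\cF$ is nilcomplete.
\end{mainthm}

The only proof in this generality that we know of is the original one. It obtains the obstruction theory of a geometric stack from a simultaneous induction on two statements, and nilcompleteness from a further induction using obstruction classes \cite[Sections 5.4--5.6]{Sav}. For the converse it extends $t_0\cF$ to a derived stack, estimates the cotangent complex of $t_0\cF\to\cF$, and builds two towers with the help of a Tor spectral sequence \cite[Section 6]{Sav}.

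\subsection*{A Shorter Proof}

In Section \ref{contexts} we state the axioms that we use. We also list three conventions which \cite{Sav} treats as part of its framework but which its printed definition does not spell out. Only definitions are taken from \cite{Sav}. Section \ref{infinitesimal} proves the one algebraic estimate that is needed.

In Section \ref{obstruction} we show that geometric stacks have the stated properties. The infinitesimal criterion for a chart says precisely that the chart lifts against the projections $X[M]\to X$. Lifting against square-zero extensions and Postnikov towers then follows by taking pushouts and composites, with no obstruction classes. Infinitesimal cartesianness and nilcompleteness become two cases of one descent argument (Theorem \ref{forward}).

In Section \ref{atlas} we prove the converse. We read off the cotangent complex of a classical chart $V\to\cF$ from fibre products $V\times_\cF V'$, so $t_0\cF$ is never extended to a derived stack. We then thicken $V$ by one tower, the same for all $n$, restricting every cotangent complex back to $V$. Each step uses one cofibre sequence, and no spectral sequence is needed.

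Several ingredients are not new. Induction on $n$ through the diagonal, and killing homotopy groups of a relative cotangent complex by square-zero extensions, come from Lurie and \cite[Appendix C]{TV}; see also \cite{Sch}. Splitting off the smooth part of that complex occurs in \cite[Section 7]{PY}. Localising to an atlas, and recovering the cotangent complex from the diagonal, follow \cite[Section 1.4]{TV}. Proposition \ref{hurewicz} is a weak form of a standard estimate \cite[Theorem 7.4.3.12]{HA}, treated in the present setting in \cite{BKK}. The base change computation in Lemma \ref{covers} is modelled on \cite[Section 7.4.2]{HA}.

\section*{Notation}

\begin{itemize}
\item Tensor products are derived and grading is homological. A module is \textit{$r$-connective} if it lies in degrees $\geq r$, and \textit{discrete} if it lies in degree $0$. We write $[L,M]=\pi_0\Map(L,M)$.
\item For a morphism $Y=\Spec B\to X=\Spec A$ and an $A$-module $L$, we write $L|_Y=L\otimes_AB$. We put $A_{\leq k}=\tau_{\leq k}A$, $X_{\leq k}=\Spec A_{\leq k}$, and $t_0X=X_{\leq 0}$.
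\item References to \cite{Sav} count its introduction as Section 1. The section numbers quoted in \cite{Sav2} are lower by one.
\end{itemize}

\section{Representability Contexts}\label{contexts}

This section fixes the hypotheses and draws their first consequences.

\subsection{The Axioms}\label{axioms}

Let $\cC$ be a derived algebraic context \cite[Definition 4.2.1]{Rak}. In particular $\cC$ is a presentable stable symmetric monoidal $(\infty,1)$-category with a compatible $t$-structure. An \textit{algebra} is a connective algebra for the monad $\LSym=\bigoplus_{j\geq0}\LSym^j$. We use the basic formalism of \cite[Sections 4.2 and 4.4]{Rak}. The monad preserves sifted colimits, and pushouts of algebras are tensor products. A connective $A$-module $M$ has a trivial square-zero extension $A\oplus M$. Sections of $A\oplus M\to A$ are called \textit{derivations}, and they are corepresented by a connective module $\LL_A$, with relative version $\LL_{A/A'}$.

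For $X=\Spec A$, put $X[M]=\Spec(A\oplus M)$, and let $p:X[M]\to X$ be the zero derivation. If $M$ is $1$-connective and $d:X[M]\to X$ is a derivation, put
\[
X_d[\Omega M]=\Spec\big(A\times_{d,\,A\oplus M,\,0}A\big).
\]

A representability context \cite[Definition 6.3.1]{Sav} specifies a full subcategory $\cA$ of the opposite of the category of algebras, whose objects we call \textit{affines}. It equips $\cA$ with a pre-topology $\tau$, a class of morphisms $\bP$, and a full subcategory $\bM_A$ of $A$-modules for each $A\in\cA^{op}$. Write $\bM_{A,1}$ for the $1$-connective objects of $\bM_A$, write $\cA^\hs$ for the discrete affines, and put $\bP^\hs=\bP\cap\cA^\hs$. The covers in $\cA^\hs$ are the truncations of $\tau$-covers. Stacks are hypercomplete sheaves of spaces. We need only the following part of the definition. The terms in (R5) are recalled in Sections \ref{geometric} and \ref{cotangent}.

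\begin{enumerate}
\item[(R1)] Affines are stacks, and the restriction $t_0\cF$ of a stack $\cF$ to $\cA^\hs$ is a stack. The class $\bP$ contains the members of all covers, and is stable under composition and base change. The base change of a $\bP$-morphism of $\cA$ along a morphism of $\cA$ lies in $\cA$, and likewise for $\cA^\hs$. Members of a cover of a discrete affine are discrete. (See \cite[Definitions 4.6.2 and 6.3.1(1),(2)]{Sav}.)

\item[(R2)] The categories $\bM_A$ are closed under shifts, finite colimits, retracts, and base change in $\cA$. They contain $A$, $\LL_A$, and all $\pi_jA$. (See \cite[Definition 4.6.1]{Sav}.)

\item[(R3)] The $t$-structure is left complete. Truncation of algebras is left adjoint to the inclusion of truncated algebras and is computed in $\cC$. An algebra lies in $\cA^{op}$ if and only if all its truncations do. If $E\in\cC$ is $m$-connective and $j,m\geq2$, then $\LSym^jE$ is $(m+2)$-connective. (See \cite[Definition 5.5.2]{Sav}.)

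\item[(R4)] Suppose given an affine $X=\Spec A$, a derivation $d$ into $M\in\bM_{A,1}$, and a cover of $X$. Then there are morphisms $X_i\to X$, each factoring through a member of the cover, and derivations $d_i$ into $M|_{X_i}$ extending $d$, such that the morphisms
\[
(X_i)_{d_i}[\Omega M|_{X_i}]\longrightarrow X_d[\Omega M]
\]
lie in $\cA$ and are jointly an epimorphism of stacks. In particular $X_d[\Omega M]$ is affine. (See \cite[Definition 5.3.2(3)]{Sav}, where these morphisms must belong to a class $\mathbf S$ of morphisms of $\cA$.)

\item[(R5)] Suppose that $f:\cF\to\cG$ is $n$-representable and $t_0f$ is in $n$-$\bP^\hs$. Then $f$ is in $n$-$\bP$ if and only if $[\LL_{\cF/\cG}|_X,M]=0$ for every affine $X=\Spec A\to\cF$ and every $M\in\bM_{A,1}$. (See \cite[Definition 6.3.1(5)]{Sav}.)
\end{enumerate}

A morphism $X\to X_d[\Omega M]$ as in (R4) will be called a \textit{square-zero extension}. By (R1), a member $Z\to X$ of a cover satisfies $t_0Z\simeq Z\times_Xt_0X$. Hence the covers in $\cA^\hs$ are just the $\tau$-covers of discrete affines.

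On three points we read the definition in the way that \cite{Sav} uses it.

\begin{enumerate}
\item[(C1)] \textit{The functor $t_0$ takes $\bP$ to $\bP^\hs$.} This comes from reading \cite[Definition 6.3.1(4)]{Sav} as a characterisation of $\bP$. It is used without comment in the proof of \cite[Proposition 6.4.6]{Sav}.

\item[(C2)] \textit{Every cover of $t_0X$ is refined by the truncation of a cover of $X$ itself.} This is how \cite[Definition 6.1.2]{Sav} is read in the proof of \cite[Proposition 7.5.2]{Sav}.

\item[(C3)] \textit{Objects of $\cA^\hs$ are $0$-geometric, that is, $\cA^\hs$ has equalisers.} This is presupposed for every site in \cite[Proposition 3.2.5(2)]{Sav}.
\end{enumerate}

We take (C1)--(C3) to be part of the meaning of \textit{representability context}. We do not claim that they follow from the other axioms, and a reader who prefers the letter of the printed definition should count them as hypotheses. The final remark of the paper explains why (C2) cannot be avoided.

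\subsection{Geometric Stacks}\label{geometric}

\begin{defn}
A stack is \textit{$(-1)$-geometric} if it is affine. A morphism $\cF\to\cG$ is \textit{$n$-representable} if $\cF\times_\cG X$ is $n$-geometric for every affine $X\to\cG$. It is \textit{in $n$-$\bP$} if, moreover, each $\cF\times_\cG X$ has an $n$-atlas whose members are in $\bP$ over $X$. For $n=-1$ this means that $\cF\times_\cG X\to X$ is in $\bP$.

For $n\geq0$, an \textit{$n$-atlas} of $\cF$ is a jointly epimorphic family of $(n-1)$-$\bP$ morphisms from affines to $\cF$, called \textit{charts}. The stack $\cF$ is \textit{$n$-geometric} if it has an $n$-atlas and an $(n-1)$-representable diagonal. The same definitions apply to $(\cA^\hs,\bP^\hs)$.
\end{defn}

Recall that a family $\{U_i\to\cF\}$ is jointly epimorphic when every morphism from an affine to $\cF$ lifts, on each member of some cover, to some $U_i$.

\begin{lem}\label{truncation}
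The functor $t_0$ preserves $n$-geometric stacks and $n$-representable morphisms, and takes $n$-$\bP$ to $n$-$\bP^\hs$.
\end{lem}

\begin{proof}
It preserves limits, affines, and jointly epimorphic families, and takes $\bP$ to $\bP^\hs$ by (C1). For discrete $X$ we have $t_0\cF\times_{t_0\cG}X\simeq t_0(\cF\times_\cG X)$. The claims follow by induction on $n$.
\end{proof}

\begin{lem}\label{refine}
Suppose that $V\in\cA^\hs$, that $V\to\cG$ is an $m$-$\bP^\hs$ morphism of stacks on $\cA^\hs$, and that $Z\to V$ is a member of a cover. Then $Z\to\cG$ is in $m$-$\bP^\hs$.
\end{lem}

\begin{proof}
The morphism $Z\to V$ and all its iterated diagonals are $(-1)$-representable: use (R1) for the morphism and (C3) for the first diagonal, and note that the others are isomorphisms. If $q:\cH'\to\cH$ has this property and $\cH$ is $m$-geometric, then so is $\cH'$, by induction on $m$. Indeed, an atlas of $\cH$ pulls back to one of $\cH'$, and the fibres of the diagonal of $\cH'$ map to those of the diagonal of $\cH$ by base changes of the diagonal of $q$. Apply this to $Z\times_\cG X\to V\times_\cG X$. Charts which are in $\bP^\hs$ over $X$ pull back to charts of the same kind.
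\end{proof}

\subsection{Homotopy Groups of Modules}

Axiom (R2) mentions only the homotopy groups of algebras. Those of modules come for free.

\begin{lem}\label{modules}
Suppose that $A\in\cA^{op}$ and that $L,M\in\bM_A$ are bounded below.
\begin{enumerate}
\item If $M$ is connective, then $A\oplus M\in\cA^{op}$.
\item Each $\pi_j(L\otimes_AM)$ lies in $\bM_A$. In particular each $\pi_jL$ does.
\item If $A\to B$ in $\cA^{op}$ is an isomorphism on $\pi_0$, then $\pi_jL\in\bM_B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply (R4) to the zero derivation into $M[1]$.

For (2), shift so that $L$ and $M$ are $1$-connective. Two applications of (1) show that $D=(A\oplus L)\otimes_A(A\oplus M)$ lies in $\cA^{op}$, so $N=\pi_jD\in\bM_D$. Since $\pi_0D=\pi_0A$, the algebra $D$ acts on $N$ through its augmentation $D\to A$. The $A$-linear maps $N\to N\otimes_DA\to N$ therefore exhibit $N$ as a retract of an object of $\bM_A$. Finally, $\pi_j(L\otimes_AM)$ is a summand of $N$.

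For (3), apply (2) over $B$ to $\pi_jL\simeq\pi_0(\pi_jL\otimes_AB)$.
\end{proof}

\section{Infinitesimal Extensions}\label{infinitesimal}

In this section we relate square-zero extensions to cotangent complexes, first for algebras and then for stacks.

\subsection{A Connectivity Estimate}

Let $A'\to A$ be a morphism of algebras, with cofibre $K$ as an $A'$-module. A map $\delta:\LL_{A/A'}\to M$ to a connective module amounts to a commutative square of algebras over $A$,
\begin{equation}\label{square}
\begin{tikzcd}
A'\arrow{r}\arrow{d}&A\arrow{d}{d}\\
A\arrow{r}{0}&A\oplus M.
\end{tikzcd}
\end{equation}
The induced map $K\to M$ of horizontal cofibres is $\delta\epsilon$, where $\epsilon:K\to\LL_{A/A'}$ is the map obtained for $\delta=\mathrm{id}$. The square is cartesian in $\cC$ exactly when $\delta\epsilon$ is an equivalence.

\begin{prop}\label{hurewicz}
Suppose that $K$ is $m$-connective with $m\geq2$. Put $R=\pi_0A'=\pi_0A$ and $Q=\LL_{A/A'}\otimes_AR$. Then $Q$ is $m$-connective. If $K$ is concentrated in degree $m$, then $\epsilon$ induces an equivalence $K\simeq\tau_{\leq m+1}Q$.
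\end{prop}

\begin{proof}
For any $m$-connective $R$-module $E$, the map from $R\oplus E$ to the free $R$-algebra $\LSym_RE$ has $(m+2)$-connective cofibre. This is (R3) when $E$ is induced from an $m$-connective object of $\cC$. The general case follows from the bar resolution, since the cofibre commutes with geometric realisations in $E$.

Take $E=K\otimes_{A'}R$, the augmentation ideal of the augmented $R$-algebra $D=A\otimes_{A'}R$. The composite $R\oplus E\to\LSym_RE\to D$ is an equivalence of modules, so $\LSym_RE\to D$ is an equivalence on $\tau_{\leq m+1}$. For an $R$-module $M$ in degrees $[0,m+1]$, taking maps of augmented $R$-algebras gives
\[
\Map_R(Q,M)\simeq\Map(D,R\oplus M)\simeq\Map(\LSym_RE,R\oplus M)\simeq\Map_R(E,M).
\]
This equivalence is induced by $\epsilon$. As $E$ and $Q$ are connective, $\tau_{\leq m+1}E\simeq\tau_{\leq m+1}Q$, and the first claim follows. For the second, the cofibre of $A'\to R$ is $2$-connective, so that of $K\to E$ is $(m+2)$-connective. Thus $\pi_mE=\pi_mK$ and $\pi_{m+1}E=0$.
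\end{proof}

\begin{cor}\label{postnikov}
For every affine $X=\Spec A$ and $k\geq1$, the morphism $X_{\leq k-1}\to X_{\leq k}$ is a square-zero extension.
\end{cor}

\begin{proof}
Here $K=(\pi_kA)[k+1]$, which lies in $\bM_{A_{\leq k-1},1}$ by Lemma \ref{modules}. The proposition gives a map $\delta$ with $\delta\epsilon=\mathrm{id}_K$.
\end{proof}

\subsection{Cotangent Complexes of Stacks}\label{cotangent}

Let $f:\cF\to\cG$ be a morphism of stacks and $x:X=\Spec A\to\cF$ an affine point. For connective $M\in\bM_A$, let $\Der_f(x,M)$ be the fibre of
\[
\cF(X[M])\longrightarrow\cF(X)\times_{\cG(X)}\cG(X[M])
\]
over $(x,fxp)$. We write $\Der_\cF$ when $\cG=*$.

\begin{defn}
The morphism $f$ has a \textit{(global) cotangent complex} if each $\Der_f(x,-)$ is corepresented by a bounded below module $\LL_{\cF/\cG}|_X\in\bM_A$, and these modules are compatible with base change in $X$ under the canonical comparison maps.

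A stack $\cF$ is \textit{infinitesimally cartesian} if $\cF(X_d[\Omega M])\simeq\cF(X)\times_{\cF(X[M])}\cF(X)$ for every square-zero extension. It has an \textit{obstruction theory} if, in addition, $\cF\to*$ has a cotangent complex. It is \textit{nilcomplete} if $\cF(X)\simeq\varprojlim_k\cF(X_{\leq k})$ for every affine $X$.
\end{defn}

Yoneda's lemma applies to these corepresenting modules, because the formula $\Map(L,M)\simeq\Omega^k\Map(L,M[k])$ extends natural transformations uniquely from connective to bounded below modules. Since $\Der$ commutes with limits of stacks, stacks with a cotangent complex are closed under finite limits. For the same reason, morphisms between them have cotangent complexes, with the usual base change equivalences and transitivity sequences. Hence stacks with an obstruction theory are closed under finite limits, as are nilcomplete stacks. Affines belong to both classes by (R2) and (R3).

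\begin{lem}\label{extend}
Suppose that $\cF$ has an obstruction theory, that $u:X=\Spec A\to\cF$ is an affine point, and that $\delta:\LL_{X/\cF}\to M$ is a map with $M\in\bM_{A,1}$. Then $u$ extends to a square-zero extension $X'=X_d[\Omega M]$ in such a way that $\delta$ factors as
\[
\LL_{X/\cF}\longrightarrow\LL_{X/X'}\xrightarrow{\ \delta'\ }M,
\]
with $\delta'\epsilon$ an equivalence.
\end{lem}

\begin{proof}
By definition, $\delta$ is a derivation $d:X[M]\to X$ together with a homotopy $ud\simeq up$ under $X$. This is a cocone on $X\leftarrow X[M]\to X$ with vertex $\cF$. As $\cF$ is infinitesimally cartesian, it factors through the cocone with vertex $X'$. The latter is a cartesian square \eqref{square}, and we let $\delta'$ be the map classifying it.
\end{proof}

\section{Obstruction Theories}\label{obstruction}

In this section we treat square-zero extensions and Postnikov towers together, and deduce that geometric stacks are nilcomplete and have obstruction theories.

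\subsection{Lifting Properties}

We say that $f:\cF\to\cG$ \textit{lifts} against a morphism $S\to T$ if
\[
\Map(T,\cF)\longrightarrow\Map(S,\cF)\times_{\Map(S,\cG)}\Map(T,\cG)
\]
is surjective on $\pi_0$, and that it \textit{lifts uniquely} if this map is an equivalence. For fixed $f$, either class of morphisms $S\to T$ is closed under pushouts and under finite and countable composition.

\begin{defn}
A \textit{test map} $\widehat Y\to Y$, with \textit{core} $Y_0\to\widehat Y$, is a morphism of one of the following two types. The colimits are formed in stacks.
\begin{enumerate}
\item[(I)] $Y=X_d[\Omega M]$ is a square-zero extension, $\widehat Y$ is the pushout of $X\xleftarrow{d}X[M]\xrightarrow{p}X$, and $Y_0$ is the first copy of $X$.
\item[(II)] $Y$ is any affine, $\widehat Y=\varinjlim_kY_{\leq k}$, and $Y_0=t_0Y$.
\end{enumerate}
A morphism $f$ is \textit{complete} if it lifts uniquely against all test maps. It is \textit{unobstructed} if $\Der_f(x,M)$ is connected for every affine point $x:\Spec A\to\cF$ and every $M\in\bM_{A,1}$.
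\end{defn}

Thus $\cF\to*$ is complete exactly when $\cF$ is infinitesimally cartesian and nilcomplete, and we then call $\cF$ complete. A morphism between complete stacks is complete. Since test maps have affine targets, completeness of a morphism can be checked after base change to affines. The vanishing condition in (R5) says that $f$ is unobstructed.

\begin{lem}\label{lifting}
Suppose that $f:\cF\to\cG$ is complete and unobstructed. Then $f$ lifts against $Y_0\to\widehat Y$ and $Y_0\to Y$ for every test map. If the spaces $\Der_f(x,M)$ with $M\in\bM_{A,1}$ are contractible, it lifts uniquely.
\end{lem}

\begin{proof}
Fix $X\to\cG$, and let $\Gamma(X)$ and $\Gamma(X[M])$ be the spaces of lifts to $\cF$ of this morphism and of its composite with $p$. The map $p^*:\Gamma(X)\to\Gamma(X[M])$ is a section of the restriction map, whose fibres are the spaces $\Der_f(x,M)$. These are connected, so $p^*$ is surjective on $\pi_0$. That is, $f$ lifts against $p$.

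In type (I), $Y_0\to\widehat Y$ is a pushout of $p$. So $f$ lifts against it and, being complete, against every square-zero extension $Y_0\to Y$. In type (II), $Y_0\to\widehat Y$ is a countable composite of square-zero extensions by Corollary \ref{postnikov}, and completeness again takes us to $Y$. If the fibres above are contractible, then $p^*$ is an equivalence and all these liftings are unique.
\end{proof}

\subsection{Test Maps and Covers}

\begin{lem}\label{covers}
Suppose that $\widehat Y\to Y$ is a test map.
\begin{enumerate}
\item If $Z\to Y$ is a member of a cover, then $\widehat Y\times_YZ\to Z$ is a test map with core $Y_0\times_YZ$.
\item Every cover of $Y_0$ is refined by the pullback of a cover of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Colimits of stacks commute with base change, so we need only identify the base changed diagram. In type (I), tensoring a cartesian square \eqref{square} with an $A'$-algebra gives another such square.

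In type (II), write $Y=\Spec A$ and $Z=\Spec B$. For $j\geq0$, the discrete algebra $\pi_0A\oplus\pi_jA$ lies in $\cA^{op}$ by Lemma \ref{modules}. Its base change to $B$ is discrete by (R1), so $B\otimes_A\pi_jA$ is discrete. Hence $B\otimes_AA_{\leq k}$ is $k$-truncated. The map to it from $B$ has $(k+1)$-connective fibre, so it is $B_{\leq k}$.

(2) In type (II) this is (C2). In type (I), take $X_i\to X$ and $Y_i=(X_i)_{d_i}[\Omega M|_{X_i}]\to Y$ from (R4). Some cover of $Y$ refines $\{Y_i\to Y\}$, so it is enough to show that $Y_i\times_YX\simeq X_i$. Let $A'\to A$ and $B'\to B$ correspond to $X\to Y$ and $X_i\to Y_i$. Let $\phi:A\otimes_{A'}B'\to B$ be the natural map, with cofibre $C$. The map of extensions gives, by extension of scalars, a map of cofibre sequences
\[
\begin{tikzcd}
B'\arrow{r}\arrow[equal]{d}&A\otimes_{A'}B'\arrow{r}\arrow{d}{\phi}&M\otimes_{A'}B'\arrow{d}{M\otimes_A\phi}\\
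B'\arrow{r}&B\arrow{r}&M\otimes_AB.
\end{tikzcd}
\]
Thus $C\simeq M\otimes_AC$ in $\cC$. Since $C$ is connective and $M$ is $1$-connective, $C$ is $r$-connective for every $r$. By left completeness, $C=0$.
\end{proof}

\subsection{Deformation Theory of Geometric Stacks}

\begin{thm}\label{forward}
Every $n$-geometric stack $\cF$ is nilcomplete and has an obstruction theory.
\end{thm}

\begin{proof}
We use induction on $n$, the affine case being known. Let $n\geq0$. By induction, every $(n-1)$-representable morphism is complete and has a cotangent complex, since both properties can be checked after base change to affines. This applies to the diagonal $\Delta$ of $\cF$ and to the charts $U_i\to\cF$ of an atlas. The charts are also unobstructed, by Lemma \ref{truncation} and (R5).

Fix a test map $\widehat Y\to Y$ and a morphism $y:\widehat Y\to\cF$. For an affine $Z\to Y$, let $\Phi(Z)$ be the space of extensions to $Z$ of the restriction of $y$ to $\widehat Z=\widehat Y\times_YZ$. Then $\Phi$ is a sheaf, and we must show that $\Phi(Y)$ is contractible.

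If $Z\to Y$ is a member of a cover, then $\widehat Z\to Z$ is a test map by Lemma \ref{covers}(1). Completeness of $\Delta$ says that $\cF(Z)\to\Map(\widehat Z,\cF)$ is a monomorphism. So $\Phi(Z)$ is empty or contractible.

By Lemma \ref{covers}(2), there is a cover of $Y$ such that, for each member $Z$, the morphism $Y_0\times_YZ\to\cF$ lifts to some $U_i$. By Lemma \ref{lifting}, so does $\widehat Z\to\cF$. This lift extends to $Z$ because $U_i$ is affine. Hence $\Phi$ is nonempty, and so contractible, on every term of the \v Cech nerve of the cover. By descent $\Phi(Y)$ is contractible. Thus $\cF$ is complete.

Finally, infinitesimal cartesianness for the zero derivation into $M[1]$ gives
\[
\Der_\cF(x,M)\simeq\Omega\Der_\cF(x,M[1])\simeq\Der_\Delta(x,M[1]),
\]
naturally in $x$ and $M$. So $\LL_{\cF/\cF\times\cF}[-1]$ is a cotangent complex for $\cF$.
\end{proof}

\section{Lifting an Atlas}\label{atlas}

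In this section we show that the cotangent complex of a classical chart is, locally, the sum of an unobstructed module and a $2$-connective one. We then remove the second summand by thickening the chart.

\subsection{Unobstructed Modules}

\begin{defn}
A bounded below module $P\in\bM_A$ is \textit{unobstructed} if $[P\otimes_AB,M]=0$ for every $A\to B$ in $\cA^{op}$ and every $M\in\bM_{B,1}$. For $r\geq1$, a module $L\in\bM_A$ is \textit{unobstructed below degree $r$} if there is a cofibre sequence $N\to L\to P$ with $N$ $r$-connective and $P$ unobstructed.
\end{defn}

Such a sequence splits, since $[P,N[1]]=0$. Both notions are stable under base change, and unobstructed modules are closed under extensions and under $P\mapsto P[-1]$. By (R5), the cotangent complex of a morphism in $\bP^\hs$ is unobstructed.

In particular, suppose that $Z\to V$ is a member of a cover of a discrete affine, and that $V$ maps to a stack $\cG$ with a cotangent complex. The sequence $\LL_{V/\cG}|_Z\to\LL_{Z/\cG}\to\LL_{Z/V}$ shows that
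\begin{equation}\label{shrink}
\text{if $\LL_{V/\cG}|_Z$ is unobstructed below degree $r$, then so is $\LL_{Z/\cG}$.}
\end{equation}

\subsection{The Cotangent Complex of a Classical Chart}

Throughout this subsection, $\cG$ is a stack with an obstruction theory, $V=\Spec R$ is a discrete affine, and $v:V\to\cG$ is a morphism such that $t_0v$ is in $m$-$\bP^\hs$ for some $m\geq-1$.

We use the following construction twice. Suppose that $v$ factors through a discrete affine $V'$, and put $\cH=V\times_\cG V'$. This stack has an obstruction theory, and its canonical point $V\to\cH$ satisfies
\[
\LL_{\cH/V'}|_V\simeq\LL_{V/\cG}.
\]
By hypothesis, $t_0\cH$ has an atlas whose charts $W$ are in $\bP^\hs$ over $V'$. Each $\LL_{W/V'}$ is therefore unobstructed. On each member $Z$ of some cover of $V$, the point $V\to\cH$ lifts to a chart $W$. If $m=-1$, we take $W=t_0\cH$ and $Z=V$.

\begin{lem}\label{degreeone}
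Suppose that $I\in\bM_R$ is discrete. Then every map $\delta:\LL_{V/\cG}\to I[1]$ vanishes on the members of some cover of $V$. If $m=-1$, then $\delta=0$.
\end{lem}

\begin{proof}
Lemma \ref{extend} gives $V\to V'\to\cG$, with $V'$ discrete, such that $\delta$ factors through a map $\delta':\LL_{V/V'}\to I[1]$. Choose $Z\to W\to\cH$ as above. Since $\LL_{Z/V}$ is unobstructed, $\delta'|_Z$ extends along $\LL_{V/V'}|_Z\to\LL_{Z/V'}$. The morphism $Z\to\cH$ over $V'$ factors through both $V$ and $W$, so $\delta|_Z$ is a composite
\[
\LL_{\cH/V'}|_Z\longrightarrow\LL_{W/V'}|_Z\longrightarrow\LL_{Z/V'}\longrightarrow I[1]|_Z.
\]
It is zero because $\LL_{W/V'}$ is unobstructed.
\end{proof}

\begin{cor}\label{equivalence}
If $t_0v$ is an equivalence, then $\LL_{V/\cG}$ is $2$-connective.
\end{cor}

\begin{proof}
Otherwise let $I=\pi_j\LL_{V/\cG}$ be the lowest nonzero homotopy group, so that $j\leq1$. It lies in $\bM_R$ by Lemma \ref{modules}, and the truncation map $\LL_{V/\cG}\to I[j]$ is nonzero. Since $V[I]$ is a discrete affine and $t_0v$ is an equivalence, $\Map(\LL_{V/\cG},I)$ is contractible. This excludes $j\leq0$. Lemma \ref{degreeone}, with $m=-1$, excludes $j=1$.
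\end{proof}

\begin{prop}\label{chart}
There is a cover of $V$ such that, for each member $Z$, the module $\LL_{Z/\cG}$ is unobstructed below degree $2$.
\end{prop}

\begin{proof}
We use induction on $m$ and apply the construction above with $V'=V$. We may arrange that each $\LL_{W/\cH}$ is unobstructed below degree $2$. For $m=-1$ this is Corollary \ref{equivalence}. For $m\geq0$ it follows from the inductive hypothesis, after replacing each $W$ by the members of a cover. Now choose the lifts $Z\to W$. There is a fibre sequence
\[
\LL_{V/\cG}|_Z\longrightarrow\LL_{W/V}|_Z\longrightarrow\LL_{W/\cH}|_Z\simeq P'\oplus N',
\]
with $P'$ unobstructed and $N'$ $2$-connective. The fibre of $\LL_{W/V}|_Z\to P'$ is unobstructed, and $\LL_{V/\cG}|_Z$ maps to it with fibre $N'[-1]$. So $\LL_{V/\cG}|_Z$ is unobstructed below degree $1$.

By \eqref{shrink} and Lemma \ref{refine}, we may replace $V$ by $Z$ and assume that $\LL_{V/\cG}\simeq P\oplus N$, with $P$ unobstructed and $N$ $1$-connective. By Lemma \ref{degreeone}, the truncation map $N\to(\pi_1N)[1]$ vanishes on the members $Z$ of a further cover. Its restriction to $Z$ still has $2$-connective fibre, so it is injective on $\pi_1$. Hence $N|_Z$ is $2$-connective, and \eqref{shrink} finishes the proof.
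\end{proof}

\subsection{Thickening a Chart}

\begin{prop}\label{tower}
Suppose that $\cF$ is nilcomplete and has an obstruction theory. Let $V=\Spec R\to\cF$ be a discrete affine point, and let $\LL_{V/\cF}\to P$ be a map to an unobstructed module with $2$-connective fibre. Then $V\to\cF$ extends to an unobstructed morphism $u:U\to\cF$, where $U$ is affine and $t_0U=V$. If $P=0$, then $\Der_u(x,M)$ is contractible for all affine points $x:\Spec B\to U$ and $M\in\bM_{B,1}$.
\end{prop}

\begin{proof}
We construct affines $V=U_0\to U_1\to\cdots$ over $\cF$, where $U_k=\Spec A_k$, the algebra $A_k$ is $k$-truncated, and $(A_{k+1})_{\leq k}=A_k$. Put $L_k=\LL_{U_k/\cF}|_V$, and let $N_k$ be the fibre of $L_k\to L_0\to P$. We require that $N_k$ be $(k+2)$-connective. This holds for $k=0$.

Given $U_k$, put $I=\pi_{k+2}N_k$ and choose a splitting $L_k\simeq P\oplus N_k$. Then $I$ is a summand of $\pi_{k+2}(\LL_{U_k/\cF}\otimes_{A_k}R)$, so $I\in\bM_{A_k}$ by Lemma \ref{modules}. Apply Lemma \ref{extend} to
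\[
\delta:\LL_{U_k/\cF}\longrightarrow L_k\longrightarrow N_k\longrightarrow I[k+2].
\]
We obtain $U_k\to U_{k+1}\to\cF$. The fibre of $A_{k+1}\to A_k$ is $I[k+1]$, so the conditions on truncations hold. With $Q=\LL_{U_k/U_{k+1}}|_V$, the transitivity sequence $L_{k+1}\to L_k\to Q$ gives a cofibre sequence
\[
N_{k+1}\longrightarrow N_k\longrightarrow Q.
\]
By Proposition \ref{hurewicz}, $\delta'$ identifies $\tau_{\leq k+3}Q$ with $I[k+2]$. By construction, $N_k\to Q\to I[k+2]$ is an isomorphism on $\pi_{k+2}$. So $N_k\to Q$ is an isomorphism on $\pi_j$ for $j\leq k+2$, and $\pi_{k+3}Q=0$. Therefore $N_{k+1}$ is $(k+3)$-connective.

Let $U=\Spec\varprojlim_kA_k$. By (R3), $U_{\leq k}=U_k$ and $U$ is affine. Nilcompleteness gives $u:U\to\cF$. The cofibre $\LL_{U_k/U}|_V$ of $\LL_{U/\cF}|_V\to L_k$ is $(k+2)$-connective by Proposition \ref{hurewicz}. Hence the fibre of $\LL_{U/\cF}|_V\to P$ is $(k+1)$-connective for every $k$, and so
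\[
\LL_{U/\cF}|_V\simeq P.
\]

Finally, take $x:\Spec B\to U$ and $M\in\bM_{B,1}$. The Postnikov tower of $M$ expresses $\Der_u(x,M)$ as the limit of a tower of spaces which starts at a point and has successive fibres
\[
\Map_{\pi_0B}\big(P\otimes_R\pi_0B,\ (\pi_jM)[j]\big),\qquad j\geq1.
\]
These are connected, since $P$ is unobstructed and $\pi_jM\in\bM_{\pi_0B}$ by Lemma \ref{modules}. So the spaces of the tower are connected and its maps are surjective on $\pi_1$. Its limit is therefore connected. If $P=0$, the limit is contractible.
\end{proof}

\subsection{The Representability Theorem}

\begin{thm}\label{main}
Fix a representability context, understood as in Section \ref{axioms}. Suppose that $\cF$ is a stack on $\cA$ and that $n\geq-1$. Then $\cF$ is $n$-geometric if and only if
\begin{enumerate}
\item[(a)] $t_0\cF$ is an $n$-geometric stack on $\cA^\hs$,
\item[(b)] $\cF$ has an obstruction theory, and
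\item[(c)] $\cF$ is nilcomplete.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{truncation} and Theorem \ref{forward}. We prove sufficiency by induction on $n$. By (b) and (c), every morphism from an affine to $\cF$ is complete.

Let $n=-1$, so that $t_0\cF$ is a discrete affine $V$. By Corollary \ref{equivalence}, Proposition \ref{tower} applies with $P=0$ and gives $U\to\cF$. By Lemma \ref{lifting}, this morphism lifts uniquely against $t_0Y\to Y$ for every affine $Y$. Since $U(t_0Y)\simeq\cF(t_0Y)$, it follows that $U(Y)\simeq\cF(Y)$. So $\cF$ is affine.

Let $n\geq0$. We first observe that a morphism $f:\cG\to\cG'$ of stacks satisfying (b) and (c) is $(n-1)$-representable as soon as $t_0f$ is. Indeed, for an affine $X\to\cG'$, the stack $\cG\times_{\cG'}X$ satisfies (b) and (c), and its truncation $t_0\cG\times_{t_0\cG'}t_0X$ is $(n-1)$-geometric. So the inductive hypothesis applies. In particular, the diagonal of $\cF$ is $(n-1)$-representable.

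Choose an $n$-atlas $\{V_i\to t_0\cF\}$. By Proposition \ref{chart} and Lemma \ref{refine}, we may refine it so that each $\LL_{V_i/\cF}$ is unobstructed below degree $2$. Proposition \ref{tower} extends the charts to unobstructed morphisms $U_i\to\cF$ with $t_0U_i=V_i$. These are $(n-1)$-representable by the observation above, and hence in $(n-1)$-$\bP$ by (R5).

It remains to show that they are jointly epimorphic. Let $Y\to\cF$ be an affine point. By (C2), after passing to a cover of $Y$ we may assume that $t_0Y\to\cF$ lifts to some $V_i$, and hence to $U_i$. By Lemma \ref{lifting}, $Y\to\cF$ then lifts to $U_i$. So $\{U_i\to\cF\}$ is an $n$-atlas.
\end{proof}

\begin{remark}
Several parts of \cite[Definition 6.3.1]{Sav} were not used: flatness of $\cC$, the condition on finite coproducts, the condition that derived strong morphisms lie in $\bP$, and finiteness of the families in (R4). Convention (C1) entered only through Lemma \ref{truncation}. Convention (C3) entered only through Lemma \ref{refine}, where it is unnecessary if covers consist of monomorphisms, as they do for the homotopy monomorphism topologies of \cite{Sav}.
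\end{remark}

\begin{remark}
When affines are $0$-geometric, as they are taken to be in \cite{Sav}, convention (C2) is forced by the conclusion of the theorem. To see this, take a cover $\{V_i\to t_0X\}$. After refining it, Propositions \ref{chart} and \ref{tower}, the case $n=-1$, and (R5) lift it to morphisms $U_i\to X$ in $\bP$, without using (C2). Their joint image $\cF\subseteq X$ is $0$-geometric. Every $X_{\leq k}\to X$ factors through $\cF$, by $k$ applications of Lemma \ref{covers}(2) in type (I), followed by Lemma \ref{lifting}. If $\cF$ is nilcomplete, then $\cF=X$. So some cover of $X$ refines $\{U_i\to X\}$, which gives (C2).
\end{remark}

\end{document}
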